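\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Subnormal Toeplitz Operators Have Quadratic Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halmos's Problem 5 led to the question of which Toeplitz operators are subnormal. We show that if $T_\varphi$ is subnormal and is neither normal nor analytic, then $\varphi=f+g\sigma$, where $f,g\in H^2$ and $\sigma$ is a nonconstant measurable square root of a Blaschke product with simple zeros. Conversely, every such $\sigma$ occurs. Thus the symbols of nonnormal subnormal Toeplitz operators generate exactly the extensions of degree at most two of the field of functions of bounded type. For a unimodular symbol we prove that subnormality is equivalent to that of a second Toeplitz operator, formed from the other root of the quadratic equation. We then decide subnormality whenever this root takes its values in a line or a circle. The Cowen--Long weighted shift is the case of a circle centered at the origin.
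\end{abstract}

\maketitle

\section{Introduction}

A bounded Hilbert space operator $T$ is {\it subnormal} if it has a normal extension, and {\it hyponormal} if $[T^*,T]:=T^*T-TT^*\ge0$. Between these lies {\it $2$-hyponormality}, the positivity of the operator matrix $([T^{*j},T^i])_{i,j=1}^2$. One calls $T$ {\it $n$-contractive} if
$$B_n(T):=\sum_{j=0}^n(-1)^j\binom nj T^{*j}T^j\ge0 .$$

\begin{theorem}[\cite{Ag}]\label{agler}
An operator is a subnormal contraction if and only if it is $n$-contractive for every $n\ge1$.
\end{theorem}

Subnormality is therefore a property of the iterated differences of the sequences $(\|T^nx\|^2)$. Benhida, Curto and Exner \cite{BCE} used such differences to characterize the contractive weighted shifts all of whose Schur powers are subnormal. One of their applications \cite[Corollary 3.4]{BCE} concerns the shift $W_p$ with weights $(1-p^{2n+2})^{1/2}$, where $0<p<1$. The moments $\gamma_n=\|W_p^ne_0\|^2$ of this shift satisfy
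\begin{equation}\label{diff}
\gamma_n-\gamma_{n+1}=p^{2n+2}\gamma_n ,
\end{equation}
so taking one difference replaces $W_p$ by $pW_p$. The interest of $W_p$ comes from Toeplitz operators, and we shall see that (\ref{diff}) is an instance of a general law for them.

Let $\D$ be the unit disc, $\T$ its boundary, and $P$ the projection of $L^2=L^2(\T)$ onto the Hardy space $H^2$. For $\varphi\in L^\infty$ put $T_\varphi f:=P(\varphi f)$, $f\in H^2$. The operator $T_\varphi$ is {\it analytic} if $\varphi\in H^\infty$. It is normal exactly when the values of $\varphi$ lie in a line \cite{BH}. In either case it is subnormal, and Halmos \cite[Problem 5]{Ha} asked whether there are any other subnormal Toeplitz operators. There are none with trigonometric polynomial symbols \cite{IW}, and none that are quasinormal \cite{AIW}.

Two general theorems are available. Let $\N$ denote the field of functions of {\it bounded type}, that is, of quotients of functions in $H^\infty$. We identify these with their boundary values. A nonzero element of $\N$ is nonzero almost everywhere, and $H^s\subset\N$ for all $s>0$.

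\begin{theorem}[Abrahamse \cite{Ab}]\label{abr}
Suppose that $T_\varphi$ is hyponormal and leaves $\ker[T_\varphi^*,T_\varphi]$ invariant. If $\varphi$ or $\bar\varphi$ is in $\N$, then $T_\varphi$ is normal or analytic.
\end{theorem}

\begin{theorem}[Cowen \cite{Co2}, in the form given in \cite{NT}]\label{cow}
The operator $T_\varphi$ is hyponormal if and only if $\varphi-k\bar\varphi\in H^\infty$ for some $k\in H^\infty$ with $\|k\|_\infty\le1$.
\end{theorem}

Following work of Sun \cite{Su}, Cowen and Long \cite{CoLo} answered Halmos's question in the negative. If $\psi$ maps $\D$ conformally onto the interior of the ellipse with vertices $\pm1/(1+p)$ and $\pm i/(1-p)$, then $T_{\psi+p\bar\psi}$ is unitarily equivalent to $W_p$. Cowen \cite{Co1} found the other $\lambda$ for which $T_{\psi+\lambda\bar\psi}$ is subnormal, and \cite{CLL} treats $2$-hyponormality in the same family.

Since then the problem has been to say which Toeplitz operators are subnormal; see \cite{Co3} and \cite{CHL}. The difficulty lies with symbols outside $\N$. As far as we know, nothing beyond Theorems \ref{abr} and \ref{cow} has been proved about the symbol of an arbitrary subnormal Toeplitz operator. The published examples that are neither normal nor analytic all come from the ellipse, and for them the function $k$ is constant.

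\begin{definition}
A {\it branch} is a nonconstant measurable function $\sigma$ on $\T$ such that $\sigma^2$ is a Blaschke product $B$ with simple zeros. Here $B$ has the usual normalization, and $B=1$ is allowed.
\end{definition}

The sign of $\sigma$ may be chosen in any measurable way. No branch belongs to $\N$: a meromorphic square root of $B$ exists only when $B=1$, and is then constant.

In this paper we prove that a subnormal Toeplitz operator which is neither normal nor analytic has a symbol of the form $f+g\sigma$, with $f,g\in H^2$ and $\sigma$ a branch (Theorem \ref{main}), and that every branch arises (Theorem \ref{real}). So Abrahamse's theorem describes the symbols of degree one over $\N$, every extension of degree two carries further examples, and no other degree is possible for a nonnormal operator.

For unimodular symbols we give a necessary and sufficient condition, of recursive form (Theorem \ref{descent}). In Section \ref{circles} we solve the recursion for a class which contains the Cowen--Long symbol. We do not obtain a list of all subnormal symbols; Section \ref{concluding} describes what remains.

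\section{Some Auxiliary Results}

Put $Q:=I-P$ and $H^2_-:=QL^2$. For $\varphi\in L^\infty$, the Hankel operator $H_\varphi:H^2\to H^2_-$ and the operator $S_\varphi$ on $H^2_-$ are both given by $x\mapsto Q(\varphi x)$. Thus $H_\varphi^*y=P(\bar\varphi y)$. The map $Jx:=\bar z\bar x$ is an antiunitary involution of $L^2$ which exchanges $H^2$ and $H^2_-$. We use the standard identities
\begin{equation}\label{ids}
T_\varphi^*T_\varphi=T_{|\varphi|^2}-H_\varphi^*H_\varphi,\qquad
H_{\varphi\chi}=H_\varphi T_\chi+S_\varphi H_\chi,\qquad
JS_\varphi J=T_{\bar\varphi}.
\end{equation}
In particular, $H_{k\chi}=S_kH_\chi$ when $k\in H^\infty$.

\begin{proposition}\label{unique}
Let $\varphi$ be a measurable function which is not in $\N$.
\begin{enumerate}
\item There is at most one pair $a,b\in\N$ with $\varphi^2=a\varphi+b$.
\item If there is such a pair, then $\varphi=f+g\sigma$ for a branch $\sigma$ and some $f,g\in\N$ with $g\ne0$. This representation is unique up to a common change of sign of $g$ and $\sigma$. If $a,b\in H^2$, then $f,g\in H^2$.
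\item If $\varphi$ is bounded, then $H_\varphi$ has dense range.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $1$ and $\varphi$ are linearly independent over $\N$.

For (2), put $f=a/2$ and $\Delta=f^2+b=(\varphi-f)^2$. Then $\Delta\neq0$. Let $B$ be the Blaschke product with a simple zero at each point of $\D$ where $\Delta$ has a zero or pole of odd order. If $\Delta\in H^1$, then $\Delta/B\in H^1$ has only zeros of even order, so it equals $g^2$ for some $g\in H^2$. In general, write $\Delta=\Delta_1\Delta_2/\Delta_2^2$ with $\Delta_1,\Delta_2\in H^\infty$ to obtain $\Delta=g^2B$ with $g\in\N$. The function $\sigma=(\varphi-f)/g$ satisfies $\sigma^2=B$, and it is nonconstant because $\varphi\notin\N$. Any representation $\varphi=f+g\sigma$ gives $\varphi^2=2f\varphi+g^2\sigma^2-f^2$. By (1), this determines $f$ and $g^2\sigma^2$, and hence $\sigma^2$ and $\pm g$.

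For (3), suppose that $H_\varphi^*y=0$ with $0\ne y\in H^2_-$. Then $y_1=\bar\varphi y\in H^2_-$, and so $\varphi=Jy_1/Jy\in\N$, a contradiction.
\end{proof}

\begin{proposition}[\cite{CJP}]\label{weak}
If $T$ is $2$-hyponormal and $C=[T^*,T]$, then $T^*CT\le\|T\|^2C$.
\end{proposition}

For subnormal $T$ this is immediate. If $\left(\begin{smallmatrix}T&X\\0&Z\end{smallmatrix}\right)$ is the minimal normal extension, then $C=XX^*$, $X^*T=ZX^*$ and $\|Z\|\le\|T\|$.

\begin{definition}
Let $|u|=1$ a.e. A {\it companion} of $u$ is a measurable function $v$ such that $|v|\le1$ a.e.\ and both $u+v$ and $uv$ are in $H^\infty$.
\end{definition}

\begin{proposition}\label{comp}
Let $|u|=1$ a.e.
\begin{enumerate}
\item $T_u$ is hyponormal if and only if $u$ has a companion.
\item If $u\notin\N$, there is at most one function $v$ with $u+v,\,uv\in\N$.
\item If $v$ is a companion of $u$ and $\Phi$ is analytic near $\overline\D$, then $\Phi(u)+\Phi(v)$ and $\Phi(u)\Phi(v)$ are in $H^\infty$.
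\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Theorem \ref{cow} with $k=-uv$. Part (2) follows from Proposition \ref{unique}(1), since $u^2=(u+v)u-uv$. For (3), approximate $\Phi$ uniformly on $\overline\D$ by polynomials, and recall that a symmetric polynomial in $u$ and $v$ is a polynomial in $u+v$ and $uv$.
\end{proof}

\begin{proposition}\label{affine}
Let $T$ be $j$-contractive for $1\le j\le n$, and let $r>0$ and $|c|+r\le1$. Then $c+rT$ is $n$-contractive.
\end{proposition}

\begin{proof}
For a polynomial $G=\sum g_{ij}\bar z^iz^j$ put $G[T]=\sum g_{ij}T^{*i}T^j$. For an analytic polynomial $q$ we have $(|q|^2G)[T]=q(T)^*G[T]q(T)$. Write $c=|c|\omega$ with $|\omega|=1$. Then
$$1-|c+rz|^2=\big(1-(|c|+r)^2\big)+r|c|\,|1-\bar\omega z|^2+r(r+|c|)(1-|z|^2).$$
The $n$-th power of the right side is a sum of terms $|q|^2(1-|z|^2)^j$ with $0\le j\le n$. Hence $B_n(c+rT)$ is a sum of operators $q(T)^*B_j(T)q(T)\ge0$.
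\end{proof}

\section{Main Results}

Theorem \ref{abr} uses the invariance of the kernel of the self-commutator. That kernel can be trivial when the symbol is not of bounded type. We use instead the invariance under $T_\varphi^*$ of the range of the square root of the self-commutator.

\begin{theorem}\label{main}
Let $T_\varphi$ be subnormal, or merely $2$-hyponormal, and suppose that it is neither normal nor analytic. Then there are unique $a,b\in H^2$ such that
$$\varphi^2=a\varphi+b .$$
Consequently $\varphi=f+g\sigma$, where $f,g\in H^2$, $g\neq0$, and $\sigma$ is a branch determined by $\varphi$ up to sign. Moreover, $\bar\varphi\in\N+\N\sigma$.
\end{theorem}

\begin{proof}
Write $T=T_\varphi$, $C=[T^*,T]$ and $H=H_{\bar\varphi}$. By Proposition \ref{weak}, $\ker C$ is invariant under $T$, so $\varphi\notin\N$ by Theorem \ref{abr}. By Theorem \ref{cow},
\begin{equation}\label{k}
\varphi=k\bar\varphi+h,\qquad k,h\in H^\infty,\quad\|k\|_\infty\le1 .
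\end{equation}
Thus $H_\varphi=S_kH$, and (\ref{ids}) gives
$$C=H^*H-H_\varphi^*H_\varphi=H^*DH,\qquad D:=I-S_k^*S_k\ge0 .$$
We have $k\ne0$ because $T$ is not analytic. We also have $|k(0)|<1$, for otherwise $k$ would be a unimodular constant and $C$ would vanish.

Put $R=D^{1/2}H$, so that $C=R^*R$. Proposition \ref{weak} says that $\|RTx\|\le\|T\|\,\|Rx\|$ for all $x\in H^2$. Hence $RT=YR$ for a bounded operator $Y$ on $H^2_-$, and therefore
$$T^*H^*D^{1/2}=H^*D^{1/2}Y^* .$$
Apply this identity to the vector $D^{1/2}\bar z$. Since $S_k\bar z=k(0)\bar z$, and $S_k^*$ is multiplication by $\bar k$ on $H^2_-$, we have
$$y:=D\bar z=\bar z\,(1-k(0)\bar k).$$
We obtain $T^*H^*y=H^*y_1$ for some $y_1\in H^2_-$. In other words,
\begin{equation}\label{inv}
P\big(\bar\varphi P(\varphi y)\big)=P(\varphi y_1).
\end{equation}

Let $y_2=Q(\varphi y)$. The left side of (\ref{inv}) equals $P(|\varphi|^2y)-P(\bar\varphi y_2)$. By (\ref{k}) we have $\bar\varphi=\bar k\varphi+\bar h$, and $\bar hy_2\in H^2_-$. So $P(\bar\varphi y_2)=P(\varphi\bar ky_2)$. With $y_3=y_1+\bar ky_2\in H^2_-$, equation (\ref{inv}) now reads
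$$|\varphi|^2y=\varphi y_3+y_4\qquad\text{for some }y_4\in H^2_- .$$
Apply $J$ to both sides. The function $Jy=1-\overline{k(0)}k$ is invertible in $H^\infty$, because $|k(0)|<1$. Dividing by it gives
$$\varphi\bar\varphi=q_1\bar\varphi+q_2,\qquad q_1,q_2\in H^2 .$$
Now multiply by $k$ and substitute $k\bar\varphi=\varphi-h$. The result is
$$\varphi^2=(h+q_1)\varphi+(kq_2-hq_1),$$
and both coefficients are in $H^2$.

Uniqueness and the representation $\varphi=f+g\sigma$ follow from Proposition \ref{unique}. Finally, $\bar\varphi=(\varphi-h)/k\in\N+\N\sigma$.
\end{proof}

Cowen \cite{Co3} asked, for a given analytic function $F$, which analytic $G$ make $T_{F+\bar G}$ subnormal. The next corollary answers this whenever $\bar F$ satisfies no quadratic equation over $\N$. Its second part covers, for example, all symbols whose analytic or co-analytic part is entire.

\begin{corollary}\label{parts}
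Let $\varphi=F+\bar G\in L^\infty$ with $F,G\in H^2$, and let $E$ be one of $F$ and $G$. Assume one of the following.
\begin{enumerate}
\item The functions $1,\bar E,\bar E^2$ are linearly independent over $\N$.
\item $E$ extends to a single-valued analytic function on $\C\setminus Z$, where $Z$ is a closed countable set disjoint from $\overline\D$.
\end{enumerate}
If $T_\varphi$ is $2$-hyponormal, then it is normal or analytic.
\end{corollary}

\begin{proof}
Suppose that it is neither. By Theorem \ref{main}, both $\bar G=\varphi-F$ and $\bar F=\bar\varphi-G$ lie in $\N+\N\sigma$. Clearing denominators, we find $c_0,c_1,c_2\in H^\infty$ with $c_0\ne0$ and
$$(c_0\bar E-c_1)^2=c_2\quad\text{a.e.\ on }\T .$$
This contradicts (1).

Under (2), the function $E^\sharp(z)=\overline{E(1/\bar z)}$ is analytic off a countable compact subset $Z^\sharp$ of $\D$, and it equals $\bar E$ on $\T$. By the Luzin--Privalov uniqueness theorem, $(c_0E^\sharp-c_1)^2=c_2$ throughout $\D\setminus Z^\sharp$. So $c_0E^\sharp$ is bounded there, and its singularities are removable. Hence $\bar E\in\N$. Then $\varphi$ or $\bar\varphi$ is in $\N$, contrary to Theorem \ref{abr}.
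\end{proof}

To produce subnormal operators we use the second root of the quadratic equation. The following theorem is the general form of (\ref{diff}).

\begin{theorem}\label{descent}
Let $|u|=1$ a.e. Then $T_u$ is subnormal if and only if $u$ has a companion $v$ for which $T_{\bar v}$ is subnormal.

More precisely, let $v$ be any companion of $u$ and let $\Lambda=JH_u$. Then
\begin{equation}\label{step}
\|T_u^nx\|^2-\|T_u^{n+1}x\|^2=\|T_{\bar v}^n\Lambda x\|^2\qquad(x\in H^2,\ n\ge0).
\end{equation}
If $T_{\bar v}$ is $n$-contractive, then $T_u$ is $(n+1)$-contractive, and the converse holds when $u\notin\N$.
\end{theorem}

\begin{proof}
Put $h=u+v$. Since $u^2=hu-uv$ and $h,uv\in H^\infty$, we have $H_{u^2}=S_hH_u$. By (\ref{ids}) we also have $H_{u^2}=H_uT_u+S_uH_u$. Therefore $H_uT_u=S_vH_u$, that is,
$$\Lambda T_u=T_{\bar v}\Lambda .$$
Since $I-T_u^*T_u=H_u^*H_u$, the left side of (\ref{step}) equals $\|\Lambda T_u^nx\|^2$. This proves (\ref{step}). Taking $n$ further differences gives
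$$\langle B_{n+1}(T_u)x,x\rangle=\langle B_n(T_{\bar v})\Lambda x,\Lambda x\rangle .$$
When $u\notin\N$, the range of $\Lambda$ is dense by Proposition \ref{unique}(3). This proves the assertions about $n$-contractivity.

Both $T_u$ and $T_{\bar v}$ are contractions. By Theorem \ref{agler}, subnormality of $T_{\bar v}$ therefore implies that of $T_u$. Conversely, let $T_u$ be subnormal. If $u\notin\N$, then $u$ has a companion $v$ by Proposition \ref{comp}, and $T_{\bar v}$ is subnormal by Theorem \ref{agler}. If $u\in\N$, then by Theorem \ref{abr} either $u$ is inner, or $u$ takes at most two values and so is constant. In both cases $v=0$ will do.
\end{proof}

In particular, $T_u$ is subnormal whenever $u$ has a real-valued companion. This is enough to show that Theorem \ref{main} is sharp.

\begin{theorem}\label{real}
For every branch $\sigma$ there are $f,g\in H^\infty$, with $g\ne0$, such that $u=f+g\sigma$ is unimodular and $T_u$ is subnormal but neither normal nor analytic.
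\end{theorem}

\begin{proof}
Put $\tau=z\sigma$. Then $\tau^2$ is a nonconstant inner function, so $\tau\ne\pm1$ a.e. The principal arguments of $1\pm\tau$ lie in $(-\pi/2,\pi/2)$, and they differ by $\pm\pi/2$.

Choose $\ell\in H^2$ with $\operatorname{Im}\ell=-\arg(1-\tau)$ a.e., and put $O=e^\ell$. Then $\operatorname{Re}O>0$ in $\D$. On $\T$ define
$$W_+=O(1+\tau),\qquad W_-=O(1-\tau).$$
Almost everywhere, $W_-$ is positive and $W_+$ is purely imaginary. Hence
$$u:=\frac{W_+-1}{W_++1}\quad\text{is unimodular, and}\quad v:=\frac{W_--1}{W_-+1}\quad\text{has values in }(-1,1).$$

The product $q:=W_+W_-=O^2(1-\tau^2)$ is analytic in $\D$. It has there the bounded harmonic argument $2\operatorname{Im}\ell+\arg(1-\tau^2)$, whose boundary values are
$$\arg(1+\tau)-\arg(1-\tau)=\pm\pi/2 .$$
So $\operatorname{Re}q\ge0$ in $\D$. Thus $d:=1+2O+q$ satisfies $\operatorname{Re}d\ge1$, and $1/d\in H^\infty$. Direct calculation gives
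$$\frac{u+v}2=\frac{q-1}d=:f,\qquad uv=\frac{1-2O+q}d,\qquad \frac{u-v}{2\sigma}=\frac{2zO}d=:g .$$
Analytic functions with nonnegative real part belong to $H^{1/2}$. So these three functions are in $H^{1/2}$ and have bounded boundary values. By Smirnov's theorem they are in $H^\infty$.

It follows that $u=f+g\sigma$ and that $v$ is a companion of $u$. Since $T_{\bar v}$ is self-adjoint, $T_u$ is subnormal by Theorem \ref{descent}. It is not analytic, because $g\neq0$ and so $u\notin\N$.

If $T_u$ were normal, $u$ would take just two values $c_1,c_2\in\T$. Then $u^2=(c_1+c_2)u-c_1c_2$, and Proposition \ref{unique}(1) would give $uv=c_1c_2$. This contradicts $|v|<1$.
\end{proof}

\begin{corollary}
Let $\mathcal A$ be an algebra of measurable functions on $\T$ which contains $\N$. Then $\mathcal A=\N[\varphi]$ for the symbol $\varphi$ of some nonnormal subnormal Toeplitz operator if and only if $\dim_\N\mathcal A\le2$.
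\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{main}. In dimension one, take $\varphi=z$. In dimension two, Proposition \ref{unique}(2) shows that $\mathcal A=\N+\N\sigma$ for a branch $\sigma$, and Theorem \ref{real} applies.
\end{proof}

Some of the resulting symbols are elementary functions.

\begin{example}\label{roots}
Let $M(t)=(t-1)/(t+1)$ and $\kappa(z)=(1+z)/(1-z)$. On $\T$ we have $\kappa=ix$, where $x=\cot(\theta/2)$ and $z=e^{i\theta}$. For $0<\gamma<1$ consider the homeomorphism of $\T$ given by
$$u_\gamma=M\big(i\sgn(x)|x|^\gamma\big).$$
We claim that $T_{u_{1/2}}$ and $T_{u_{1/3}}$ are subnormal.

The functions $F_\pm=M(e^{\pm i\pi(1-\gamma)/2}\kappa^\gamma)$ map $\D$ into $\D$. The symbol $u_\gamma$ equals $F_+$ where $x>0$, and $F_-$ where $x<0$. Making the opposite choice at each point gives the companion
$$v_\gamma=M\big(|x|^\gamma e^{i\pi(\gamma-1/2)\sgn x}\big).$$
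Now $v_{1/2}$ is real, and $\bar v_{1/3}=M(\kappa^{1/3})\in H^\infty$. So the claim follows from Theorem \ref{descent}.

Neither operator is unitarily equivalent to an analytic Toeplitz operator. Indeed, each has essential spectrum $\T$, and an analytic Toeplitz operator with this property has an inner symbol and so is an isometry. But $u_\gamma\notin\N$, because $F_+\neq F_-$, and therefore $H_{u_\gamma}\ne0$.

By Proposition \ref{comp}(3), if $b$ is any finite Blaschke product, then $b\circ v_{1/3}$ is a companion of $b\circ u_{1/3}$. Its conjugate is again in $H^\infty$, so $T_{b\circ u_{1/3}}$ is subnormal as well.
\end{example}

\section{Companions with values in a circle}\label{circles}

If the companion takes its values in a line, then $T_{\bar v}$ is normal and $T_u$ is subnormal. If it takes its values in a circle, Theorem \ref{descent} can be applied repeatedly, and we now determine the outcome.

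Let $\Gamma$ be the circle with center $c$ and radius $r$. When $\Gamma$ crosses $\T$ in two points, let $\zeta$ be one of them. Denote by $\beta$ and $\eta$ the angles at $0$ and at $\zeta$, respectively, of the triangle with vertices $0,c,\zeta$.

\begin{theorem}\label{two}
Let $u\notin\N$ be unimodular, with $T_u$ hyponormal but not normal. Suppose that the companion $v$ of $u$ takes its values in $\Gamma$. Then $T_u$ is subnormal if and only if both of the following hold.
\begin{enumerate}
\item[(i)] $|u-c|\ge r$ a.e., and $(u-c)(v-c)$ is invertible in $H^\infty$.
\item[(ii)] Either $\Gamma\subset\overline\D$, or $\Gamma$ crosses $\T$ and $(\pi-\beta)/\eta$ is an integer.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $u+v\in H^\infty$, we have $v\notin\N$. Also $v$ takes more than two values. Otherwise Proposition \ref{unique}(1), applied to $v$, would make $u+v$ constant; then $u$ would take only two values, and $T_u$ would be normal. As $|v|\le1$, it follows that $\Gamma$ either lies in $\overline\D$ or crosses $\T$.

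{\it One step of the recursion.} The function $m=(u-c)(v-c)$ is in $H^\infty$, and it is nonzero because $u$ is nonconstant. Put
$$\hat u=\frac r{v-c},\qquad\hat v=\frac r{u-c}.$$
Then $\hat u$ is unimodular, is not in $\N$, and takes more than two values. Moreover $\bar v=\bar c+r\hat u$. By Theorem \ref{descent}, $T_u$ is subnormal if and only if $T_{\hat u}$ is.

The functions $\hat u+\hat v=r(u+v-2c)/m$ and $\hat u\hat v=r^2/m$ are in $\N$. By Proposition \ref{comp}, $T_{\hat u}$ is therefore hyponormal exactly when (i) holds, and its companion is then $\hat v$. In particular (i) is necessary, and we assume it from now on.

If $|c|=1$, then $\hat v$ takes its values in a line, so $T_u$ is subnormal.

If $|c|\ne1$, put
$$\hat c=\frac{r\bar c}{1-|c|^2},\qquad\hat r=\frac r{\big|1-|c|^2\big|}.$$
Then
$$\hat v-\hat c=\frac r{1-|c|^2}\cdot\frac{1-\bar cu}{u-c},\qquad
\hat u-\hat c=\frac r{1-|c|^2}\cdot\frac{1-\bar cv}{v-c}.$$
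The first formula shows that $\hat v$ takes its values in the circle with center $\hat c$ and radius $\hat r$. So $\hat u$ satisfies the hypotheses of the theorem. The second formula shows that $|\hat u-\hat c|-\hat r$ has the sign of
$$|1-\bar cv|^2-|v-c|^2=(1-|c|^2)(1-|v|^2).$$

Suppose that $|c|>1$. Since $\Gamma\cap\T$ has at most two points, $|v|<1$ on a set of positive measure. Thus $\hat u$ violates (i), and $T_u$ is not subnormal.

Suppose that $|c|<1$. Then $|\hat u-\hat c|\ge\hat r$. Further, $(\hat u-\hat c)(\hat v-\hat c)$ is a nonzero constant multiple of $(1-\bar cu)(1-\bar cv)/m$. This is invertible in $H^\infty$, by Proposition \ref{comp}(3) with $\Phi(t)=(1-\bar ct)^{-1}$. Thus $\hat u$ satisfies (i), and the step can be repeated.

{\it The case $\Gamma\subset\overline\D$.} Here $|c|+r\le1$. So $|c|<1$, and
$$|\hat c|+\hat r=\frac r{1-|c|}\le1 .$$
The recursion therefore never stops. It yields unimodular functions $u_0=u,u_1,u_2,\ldots$, with companions $v_j$, such that
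$$T_{\bar v_j}=\bar c_j+r_jT_{u_{j+1}},\qquad|c_j|+r_j\le1 .$$
Every $T_{u_j}$ is $1$-contractive. Suppose that all of them are $i$-contractive for $1\le i\le n$. By Proposition \ref{affine}, every $T_{\bar v_j}$ is $n$-contractive. By Theorem \ref{descent}, every $T_{u_j}$ is then $(n+1)$-contractive. Induction and Theorem \ref{agler} show that $T_u$ is subnormal.

{\it The case where $\Gamma$ crosses $\T$.} The law of sines gives
$$r=\frac{\sin\beta}{\sin(\beta+\eta)},\qquad|c|=\frac{\sin\eta}{\sin(\beta+\eta)}.$$
The sides of lengths $|c|$ and $1$ lie opposite the angles $\eta$ and $\pi-\beta-\eta$. Hence $|c|-1$ has the sign of $\beta+2\eta-\pi$. When $|c|<1$, the identity $\sin^2(\beta+\eta)-\sin^2\eta=\sin\beta\,\sin(\beta+2\eta)$ gives
$$\hat r=\frac{\sin(\beta+\eta)}{\sin(\beta+2\eta)},\qquad|\hat c|=\frac{\sin\eta}{\sin(\beta+2\eta)}.$$
So the new circle also crosses $\T$, and its angles are $\beta+\eta$ and $\eta$.

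After finitely many steps we reach a center of modulus at least $1$. By the first part of the proof, $T_u$ is subnormal exactly when that modulus equals $1$. This happens exactly when $\pi-\beta=n\eta$ for an integer $n\ge2$. Since $\pi-\beta>\eta$ in any triangle, this is condition (ii).
\end{proof}

The next two examples show that every circle which meets $\D$ carries the companion of a symbol satisfying (i).

\begin{example}
Let $w=\psi+p\bar\psi$ be the Cowen--Long symbol. It is unimodular, and $w-p\bar w=(1-p^2)\psi$. So $w':=-p\bar w$ is a companion of $w$, and $ww'=-p$.

We have $w\notin\N$. Otherwise $w$, being a root of a monic equation over $H^\infty$, would be in $H^\infty$; so would $\bar w$, and $w$ would be constant. Theorem \ref{two} with $c=0$ and $r=p$ now shows that $T_w$ is subnormal. Here $T_{\overline{w'}}=-pT_w$, and (\ref{step}) reduces to (\ref{diff}).

More generally, let $b$ be an automorphism of $\D$, and put $u=b(w)$, $v=b(w')$ and $\Gamma=b(p\T)$. Every circle contained in $\D$ has this form. By Proposition \ref{comp}(3), $v$ is the companion of $u$. The function $1/(b-c)$ is a uniform limit of Laurent polynomials on $p\le|t|\le1$. Symmetric Laurent polynomials in $w$ and $w'$ are in $H^\infty$, because $ww'$ is a nonzero constant. Hence (i) holds, and $T_{b\circ w}$ is subnormal.
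\end{example}

\begin{example}
Let $\Gamma$ meet both $\D$ and $\T$, and let $\Omega$ be the part of $\D$ outside $\Gamma$. Choose a conformal map $\Phi$ of $\D$ onto $\Omega$ which takes the upper semicircle into $\T$ and the lower semicircle into $\Gamma$. Put
$$u(e^{i\theta})=\Phi(e^{i\theta/2}),\qquad v(e^{i\theta})=\Phi(-e^{i\theta/2})\qquad(0<\theta<2\pi).$$
The sum and the product of $\Phi(s)$ and $\Phi(-s)$ are bounded analytic functions of $s^2$, so $v$ is a companion of $u$. Since $u-v$ is the branch $e^{i\theta/2}$ multiplied by a nonzero element of $H^\infty$, we have $u\notin\N$. Condition (i) holds because $|\Phi-c|>r$ in $\D$.

If $\Gamma$ is internally tangent to $\T$, then $u$ is continuous and $T_u$ is subnormal. If $\Gamma$ crosses $\T$, then $u$ has a jump at $z=1$, and $T_u$ is subnormal exactly when $(\pi-\beta)/\eta$ is an integer. The latter condition resembles the discrete condition on $|\mu|$ found in \cite{Co1} for the subnormality of $W_p+\mu W_p^*$.
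\end{example}

\section{Concluding remarks and open questions}\label{concluding}

\begin{itemize}
\item[1.] The conclusion of Theorem \ref{main} does not imply subnormality, even for a hyponormal operator. The branch $u=e^{i\theta/2}$ has the companion $v=-u$, and $uv=-z$ violates condition (i) of Theorem \ref{two}. What remains of Halmos's problem is to decide, for each fixed branch $\sigma$, which pairs $f,g\in H^2$ make $T_{f+g\sigma}$ subnormal. We have done so only for the symbols of Section \ref{circles}. For other unimodular symbols, Theorem \ref{descent} transfers the question to the companion, whose values need not lie in a circle.

\medskip
\item[2.] For unimodular symbols the coefficients $a$ and $b$ of Theorem \ref{main} are bounded. We do not know whether they are always bounded. Nor do we know which other exponents $\gamma$ give subnormal operators in Example \ref{roots}.

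\medskip
\item[3.] Cowen \cite{Co3} asked for which $F\in H^\infty$ there is a $\lambda\in(0,1)$ with $T_{F+\lambda\bar F}$ subnormal. By Theorem \ref{main}, if $F$ is nonconstant, then $\bar F$ must have degree exactly two over $\N$. Must the boundary values of $F$ lie on an ellipse?

\medskip
\item[4.] Formula (\ref{step}) also transports Berger measures. If $\|T_{\bar v}^n\Lambda x\|^2=\int t^n\,d\mu(t)$ for all $n$, then summing (\ref{step}) shows that the sequence $(\|T_u^nx\|^2)$ is represented by the measure
$$\frac{d\mu(t)}{1-t}+\Big(\lim_{n\to\infty}\|T_u^nx\|^2\Big)\delta_1 .$$
For the Cowen--Long symbol and the first basis vector of the shift, this sequence is infinitely divisible by \cite{BCE}. For which other unimodular symbols, and which vectors $x$, is that true?
\end{itemize}

\begin{thebibliography}{CoLo}

\bibitem[Ab]{Ab} M. B. Abrahamse, Subnormal Toeplitz operators and functions of bounded type, {\it Duke Math. J.} 43 (1976), 597--604.

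\bibitem[Ag]{Ag} J. Agler, Hypercontractions and subnormality, {\it J. Operator Theory} 13 (1985), 203--217.

\bibitem[AIW]{AIW} I. Amemiya, T. Ito and T. K. Wong, On quasinormal Toeplitz operators, {\it Proc. Amer. Math. Soc.} 50 (1975), 254--258.

\bibitem[BCE]{BCE} C. Benhida, R. E. Curto and G. R. Exner, Moment infinitely divisible weighted shifts, {\it Complex Anal. Oper. Theory} 13 (2019), 241--255.

\bibitem[BH]{BH} A. Brown and P. R. Halmos, Algebraic properties of Toeplitz operators, {\it J. Reine Angew. Math.} 213 (1964), 89--102.

\bibitem[Co1]{Co1} C. C. Cowen, More subnormal Toeplitz operators, {\it J. Reine Angew. Math.} 367 (1986), 215--219.

\bibitem[Co2]{Co2} C. C. Cowen, Hyponormality of Toeplitz operators, {\it Proc. Amer. Math. Soc.} 103 (1988), 809--812.

\bibitem[Co3]{Co3} C. C. Cowen, Hyponormal and subnormal Toeplitz operators, in {\it Surveys of Some Recent Results in Operator Theory, I}, Pitman Res. Notes Math. 171, Longman, 1988, 155--167.

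\bibitem[CoLo]{CoLo} C. C. Cowen and J. J. Long, Some subnormal Toeplitz operators, {\it J. Reine Angew. Math.} 351 (1984), 216--220.

\bibitem[CHL]{CHL} R. E. Curto, I. S. Hwang and W. Y. Lee, Which subnormal Toeplitz operators are either normal or analytic?, {\it J. Funct. Anal.} 263 (2012), 2333--2354.

\bibitem[CJP]{CJP} R. E. Curto, I. B. Jung and S. S. Park, A characterization of $k$-hyponormality via weak subnormality, {\it J. Math. Anal. Appl.} 279 (2003), 556--568.

\bibitem[CLL]{CLL} R. E. Curto, S. H. Lee and W. Y. Lee, Subnormality and $2$-hyponormality for Toeplitz operators, {\it Integral Equations Operator Theory} 44 (2002), 138--148.

\bibitem[Ha]{Ha} P. R. Halmos, Ten problems in Hilbert space, {\it Bull. Amer. Math. Soc.} 76 (1970), 887--933.

\bibitem[IW]{IW} T. Ito and T. K. Wong, Subnormality and quasinormality of Toeplitz operators, {\it Proc. Amer. Math. Soc.} 34 (1972), 157--164.

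\bibitem[NT]{NT} T. Nakazi and K. Takahashi, Hyponormal Toeplitz operators and extremal problems of Hardy spaces, {\it Trans. Amer. Math. Soc.} 338 (1993), 753--767.

\bibitem[Su]{Su} S. Sun, Bergman shift is not unitarily equivalent to a Toeplitz operator, {\it Kexue Tongbao} 28 (1983), 1027--1030.

\end{thebibliography}

\end{document}
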